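\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,natbib,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\df}[1]{\textbf{\textit{#1}}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Fair Allocation under Matroid Constraints]{Fair Allocation under Matroid Constraints: Binary Valuations and Any Number of Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can all of a set of indivisible goods be allocated so that each bundle obeys a common matroid constraint and envy is limited to one good? For binary valuations and base-orderable matroids, the answer was known only up to three agents. We show that it is positive for any number of agents. The allocation can be found in polynomial time, maximizes welfare, leaves no agent envious of anyone below her on a given priority list, and becomes envy-free with subsidies of at most one per agent. The same holds for paving matroids of rank at least four, and for every matroid when approval sets are nested or disjoint.
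\end{abstract}


\maketitle

\section{Introduction}

Institutions that hand out indivisible goods usually restrict what one recipient may hold. A department limits the number of courses that an instructor teaches in each term and in the whole year. A hospital limits the shifts that a nurse works in each day, week, and month. Such rules make the permissible bundles the independent sets of a matroid. Often nothing may be left over, either: every course needs an instructor.

The standard fairness requirement for indivisible goods is \emph{envy-freeness up to one good} (EF1). Whether it can always be met by a complete allocation under a common matroid constraint has been open since \citet{bb18,bb19}. The difficulty lies in combining a general constraint with more than two agents who value the goods differently. It appears even when valuations are \emph{binary}, so that each agent simply approves some of the goods. \citet{dfs23} obtain EF1 for binary valuations under \emph{base-orderable} matroids, a class that includes all nested quota systems, but only for at most three agents. The case of four or more agents has remained open.

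In this paper, we settle that case. For every number of agents, every base-orderable matroid, and all binary valuations, a complete EF1 allocation exists whenever some complete allocation does (Theorem~\ref{thm:bo}). We obtain three further properties at once. The allocation maximizes the sum of utilities among complete feasible allocations. No agent envies anyone who comes after her on a priority list, which may be chosen freely. Finally, all remaining envy can be removed by paying each agent a subsidy of zero or one.

We then go beyond base-orderability. The same conclusions hold for paving matroids of rank at least four. They also hold for \emph{every} matroid if any two approval sets are nested or disjoint (Theorem~\ref{thm:laminar}). This covers, for instance, agents who agree on the ranking of the goods and differ in where they draw the line of acceptability.

Our approach has a parallel in school choice. \citet{hky18} move to a hypothetical market in which the constraint becomes an M-convex set of distributions, and they let agents trade along cycles governed by one master priority list. Both steps have analogues here. In our hypothetical market, M-convexity yields a single integer price vector that supports all efficient allocations. The price of an agent's bundle, which we call her \emph{budget}, controls her envy toward everyone. An envious agent can then take one unit of utility from the agent she envies, and doing so makes budgets more equal. A transfer may well create envy among other agents, but the dispersion of budgets always falls, so trading ends. For a base-orderable matroid, a transfer is a swap of two goods. For a general matroid, it is a top trading cycle, and the master list is what keeps the bundles feasible.

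We do not resolve the question of Biswas and Barman in full. General additive valuations remain open, as do binary valuations with overlapping approval sets under an arbitrary matroid. Example~\ref{ex:k4} shows where our argument stops.

\subsection*{Related Literature}
EF1 goes back to \citet{lmms04} and \citet{budish11}. \citet{bb18,bb19} establish it for additive valuations under partition matroids, and for identical additive valuations under laminar matroids. Closest to our paper is \citet{dfs23}, who treat base-orderable matroids with identical valuations, with two agents, and with three agents who have binary valuations. The padding by null goods and the welfare-preserving swaps that we use are taken from their work. What is new here is the measure of progress, which works for any number of agents, together with the stronger conclusions that it delivers.

Recent work has advanced in two other directions. The first keeps the matroid arbitrary and assumes identical valuations. \citet{alrv26} obtain EF1 when the common valuation takes three values, and \citet{blrt26} extend this to all identical additive valuations. Our Lemma~\ref{lem:ttc} is the exchange theorem of \citet{alrv26}. We include a proof in the language of trading cycles, but claim no novelty for it. The second direction keeps additive valuations general and restricts the matroid. \citet{cs26} obtain EF1 for transversal matroids and for laminar matroids with three agents, and they leave laminar matroids with four agents open. Our results cover any number of agents under laminar matroids and gammoids, for binary valuations. Neither their results nor ours imply the other.

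Fairness combined with efficiency under constraints is studied by \citet{ces25}, who obtain an approximation of EF1, and, for bundles of equal size, by \citet{km26} and \citet{csv26}. The idea of certifying EF1 through nearly equal spending at supporting prices is due to \citet{bkv18}, whose model has no constraints. Transfers along paths of agents are familiar from the allocation of goods with binary marginal values \citep{bciz21,vz23}. In that literature it suffices to equalize utilities, which is not so here (Example~\ref{ex:leximin}).

Subsidies are analyzed by \citet{hs19}, whose characterization by paths we use, and unit subsidies are obtained without constraints by \citet{bdnsv20} and \citet{bkns22}. The requirement that favored agents be free of envy is studied by \citet{bllst23}.

Lastly, the top trading cycles algorithm of \citet{ss74} is extended to M-convex constraints by \citet{sty18} and \citet{hky18}. In those papers each agent consumes one object and the concern is incentives. We study a problem in which agents consume bundles and the concern is fairness.

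Section~\ref{sec:model} sets up the model. Section~\ref{sec:general} reduces the problem to a property of pairs of bundles, and Section~\ref{sec:apps} verifies that property. Section~\ref{sec:conclusion} concludes. Proofs are in the Appendix.

\section{Model}\label{sec:model}

\subsection{Preliminary Definitions}
There are a set of agents $N=\{1,\ldots,n\}$ and a finite set of goods $E$. The order $1,\ldots,n$ is the \df{master list}. Since agents can be relabeled, it is arbitrary. Agent $i$ has an \df{approval set} $S_i\subseteq E$ and values a bundle $Y$ at $v_i(Y)=\abs{Y\cap S_i}$. We write $Y-a+b$ for $(Y\setminus\{a\})\cup\{b\}$.

The constraint is a matroid $M=(E,\I)$ of rank $r$, common to all agents. A \df{feasible allocation} is a partition $X=(X_1,\ldots,X_n)$ of $E$ with $X_i\in\I$ for every $i$. In particular, all goods are allocated. We assume throughout that a feasible allocation exists. A \df{problem} is a tuple $(N,M,(S_i)_{i\in N})$. It is \df{tight} if $\abs{E}=nr$, in which case every bundle of a feasible allocation is a base. In statements about running time, $M$ is given by an independence oracle.

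\subsection{Properties of Constraints}
A matroid is \df{base-orderable} if for any two bases $A$ and $B$ there is a bijection $\pi:A\to B$ such that $A-a+\pi(a)$ and $B-\pi(a)+a$ are bases for every $a\in A$. Partition, laminar, and transversal matroids are base-orderable, as are all gammoids \citep{schrijver03}. A matroid of rank $r$ is \df{paving} if every set of fewer than $r$ goods is independent.

For a base $A$ and a good $x\notin A$, let $C(x,A)$ be the unique circuit in $A\cup\{x\}$. For $a\in A$, the set $A-a+x$ is a base if and only if $a\in C(x,A)$.

\subsection{Allocation Properties}
The \df{envy} of $i$ toward $j$ at $X$ is
\[
e_{ij}(X)=v_i(X_j)-v_i(X_i),
\]
and $i$ \df{envies} $j$ if $e_{ij}(X)>0$. An allocation is \df{EF1} if, whenever $i$ envies $j$, there is a good $g\in X_j$ with $v_i(X_i)\geq v_i(X_j\setminus\{g\})$. For binary valuations, this means that $e_{ij}(X)\leq 1$ for all $i$ and $j$. A feasible allocation $X$
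\begin{itemize}
\item is \df{efficient} if it maximizes $\sum_i v_i(X_i)$ among feasible allocations,
\item \df{respects the master list} if $e_{ij}(X)\leq 0$ whenever $i<j$, and
\item is \df{envy-free with unit subsidies} if there is $s\in\{0,1\}^N$ such that $v_i(X_i)+s_i\geq v_i(X_j)+s_j$ for all $i$ and $j$.
\end{itemize}
The last property implies EF1. We call a feasible allocation \df{desirable} if it has all three properties.

\section{Achieving Fairness with Efficient Outcomes}\label{sec:general}

A natural first attempt is to choose the efficient allocation whose utilities are most equal. This fails even under a very simple constraint.

\begin{example}\label{ex:leximin}
There are two agents and four categories of two goods each. A bundle may contain at most one good from each category. All goods in the first two categories are approved by agent~1 only. Each of the other two categories has one good that both agents approve and one that neither does.

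If agent~2 receives $z$ of the commonly approved goods, then utilities are $(4-z,z)$, so every feasible allocation is efficient. Both the leximin rule and the Nash product select $z=2$. Agent~1 then values her own bundle at 2 and the other bundle at 4, which violates EF1. Here an agent envies another who is no better off than she is.
\qed
\end{example}

We therefore need a different way to compare agents. The hypothetical market provides one.

\subsection{The Hypothetical Market}
We first make the problem tight. Add a set $Z$ of $nr-\abs{E}$ \df{null goods}, which no agent approves. Call $Y\subseteq E\cup Z$ independent if $\abs{Y}\leq r$ and $Y\cap E\in\I$. This defines a matroid $M^+$ of rank $r$, namely a truncation of the direct sum of $M$ and a free matroid. We call the result the \df{padded problem}. Deleting the null goods maps its feasible allocations onto those of the original problem and preserves the value of every bundle to every agent. Hence, a desirable allocation of the padded problem gives a desirable allocation of the original one.

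Now consider a tight problem. The objects of the hypothetical market are agent-good pairs $(i,g)\in N\times E$, and a \df{distribution} is a vector $\xi\in\{0,1\}^{N\times E}$. Let $\Xi^0$ be the set of distributions in which the goods paired with each agent form a base of $M$. Let $\Xi^1$ be the set of distributions in which each good is paired with exactly one agent. Feasible allocations correspond to the points of $\Xi^0\cap\Xi^1$. Each of the two sets is the set of bases of a matroid on $N\times E$, and so it is M-convex \citep{murota03}. This has the following consequence. For $p\in\mathbb{Z}^E$, write $p(Y)=\sum_{g\in Y}p(g)$.

\begin{lemma}\label{lem:prices}
In a tight problem, there are $p\in\mathbb{Z}^E$ and integers $(\sigma_i)_{i\in N}$ such that, for every efficient allocation $X$ and all agents $i$ and $j$,
\[
p(X_i)=v_i(X_i)-\sigma_i \qquad\text{and}\qquad e_{ij}(X)\leq p(X_j)-p(X_i).
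\]
\end{lemma}

We call $p(X_i)$ the \df{budget} of agent $i$ at $X$. The equation says that her budget is her utility less a surplus $\sigma_i$, which is the same at all efficient allocations. The inequality says that she can envy only agents with larger budgets. In Example~\ref{ex:leximin}, the commonly approved goods have price one and the others have price zero. The surpluses are $(2,0)$ and the budgets are $(2-z,z)$. Equal budgets select $z=1$, which is envy-free.

\subsection{Trading along Envy Chains}
To equalize budgets, we must be able to move utility one unit at a time.

\begin{definition}
A tight problem has the \df{transfer property} if, for all distinct agents $i,j$ and all disjoint bases $A,B$ with $v_i(B)>v_i(A)$, the set $A\cup B$ can be partitioned into bases $A',B'$ such that
\[
v_i(A')=v_i(A)+1 \qquad\text{and}\qquad v_j(B')\geq v_j(B)-1.
\]
\end{definition}

When $i$ holds $A$ and $j$ holds $B$, we call the replacement of $(A,B)$ by $(A',B')$ a \df{transfer from $j$ to $i$}. If the allocation is efficient, then $j$ must lose exactly one unit, because total utility cannot rise. Thus, transfers preserve efficiency.

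A \df{chain} is a sequence of agents $(i_0,\ldots,i_m)$, possibly with repetitions. Its \df{weight} at $X$ is $\sum_{l=0}^{m-1}e_{i_l i_{l+1}}(X)$.

\medskip
\paragraph{\textbf{Envy Chain Algorithm}}
\begin{description}
\item[Step 0] Let $X$ be any efficient allocation.
\item[Step $\mathbf{k}$ ($\mathbf{k\geq 1}$)] If some agent $i$ envies an agent $j>i$, select the chain $(i,j)$. Otherwise, if some chain has weight at least two, select such a chain with the fewest terms. If neither is the case, stop and return $X$. Given the selected chain $(i_0,\ldots,i_m)$, update $X$ by making a transfer from $i_{l+1}$ to $i_l$ for $l=0,\ldots,m-1$, in this order.
\end{description}
\medskip

The algorithm never computes prices. They are needed only to analyze it.

\begin{theorem}\label{thm:general}
If a tight problem has the transfer property, then the envy chain algorithm is well defined, executes at most $n^3r/2$ chains, and returns a desirable allocation.
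\end{theorem}

To see the idea, note that a step raises the budget of the first agent in the chain by one, lowers that of the last agent by one, and changes no other budget. By Lemma~\ref{lem:prices}, the last agent started with the larger budget. Therefore, each step either makes budgets more equal or exchanges two budgets in favor of the agent who is earlier on the master list. We never need to track how a transfer changes the envy of third parties, and this is why the number of agents plays no role.

\section{Constraints That Admit Transfers}\label{sec:apps}

\subsection{Base-Orderable and Paving Matroids}
For the following matroids, one swap of two goods always gives a transfer.

\begin{lemma}\label{lem:swap}
Suppose that $M$ is base-orderable, or is paving with $r\geq 4$. Let $A$ and $B$ be disjoint bases of $M^+$, and let $S$ be a set with $\abs{B\cap S}>\abs{A\cap S}$. Then there are $a\in A\setminus S$ and $b\in B\cap S$ such that $A-a+b$ and $B-b+a$ are bases of $M^+$.
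\end{lemma}

With $S=S_i$, this swap gives agent $i$ one more approved good. It costs the other agent at most one, whatever she approves. Combining this observation with Theorem~\ref{thm:general} gives our main result.

\begin{theorem}\label{thm:bo}
Suppose that $M$ is base-orderable, or is paving with $r\geq 4$. For any number of agents and any approval sets, a desirable allocation exists and can be computed in polynomial time. In particular, there is a feasible allocation that is efficient and EF1.
\end{theorem}

\subsection{Arbitrary Matroids}
For a general matroid, a suitable swap may not exist. We replace it with a cycle.

Fix disjoint bases $A$ and $B$. Say that $y\in A$ is \df{permissible} to $x\in B$ if $y\in C(x,A)$, and that $y\in B$ is permissible to $x\in A$ if $y\in C(x,B)$. In both cases, $x$ can take the place of $y$. Given a set $U\subseteq A\cup B$ and a master list over $U$, let each good in $U$ point to the highest-ranked good in $U$ that is permissible to it, if there is one. A cycle of pointers is a \df{top trading cycle}. We execute it by moving each of its goods to the other bundle.

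Replacements that are feasible one at a time need not be feasible together. As in \citet{sty18} and \citet{hky18}, however, they are feasible together when all pointing follows a common list. A suitable choice of $U$ and of the list gives the following result.

\begin{lemma}[\citealp{alrv26}]\label{lem:ttc}
Let $A$ and $B$ be disjoint bases of a matroid, and let $S\subseteq A\cup B$ satisfy $\abs{B\cap S}>\abs{A\cap S}$. Then one can find in polynomial time a good $t\in A\setminus S$ and a set $Q$ with $t\in Q\subseteq S\cup\{t\}$ such that the symmetric differences $A\triangle Q$ and $B\triangle Q$ are bases.
\end{lemma}

The cycle $Q$ may reshuffle many goods within $S$. This is harmless to an agent who values all goods in $S$ equally, which leads to the next theorem. Approval sets are \df{laminar} if any two of them are nested or disjoint.

\begin{theorem}\label{thm:laminar}
Suppose that approval sets are laminar. For any matroid and any number of agents, a desirable allocation exists and can be computed in polynomial time.
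\end{theorem}

Without the hypotheses of Theorems~\ref{thm:bo} and~\ref{thm:laminar}, the transfer property can fail.

\begin{example}\label{ex:k4}
The goods are the six edges of the complete graph on vertices $1,2,3,4$, and the bases are the spanning trees. Agent $i$ approves $\{12,34,14\}$ and agent $j$ approves $\{12,34,23\}$. Let $A=\{14,13,24\}$ and $B=\{23,12,34\}$. Then $v_i(A)=1$, $v_i(B)=2$, and $v_j(B)=3$.

A transfer requires a partition into trees $A',B'$ with $v_i(A')=2$ and $v_j(B')\geq 2$. If $A'$ contains both $12$ and $34$, then $v_j(B')\leq 1$. Otherwise, $A'$ contains $14$ and exactly one of $12$ and $34$. Then $B'$ must contain $23$, so $A'$ is one of
\[
\{14,12,13\},\quad \{14,12,24\},\quad \{14,34,13\},\quad \{14,34,24\}.
\]
The second and third sets are triangles, and so are the complements of the first and fourth. Hence, there is no transfer. The example limits our method only, since $(A,B)$ is itself EF1.
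\qed
\end{example}

\subsection{Other Valuations}
Lemma~\ref{lem:swap} allows null goods to be approved, and bundles in a tight problem have equal size. These two facts extend Theorem~\ref{thm:bo} to chores and to valuations with two levels.

\begin{corollary}\label{cor:two}
Suppose that $M$ is base-orderable, or is paving with $r\geq 4$.
\begin{enumerate}[(i)]
\item If the elements of $E$ are chores and each agent $i$ has an additive cost $c_i$ with values in $\{0,1\}$, then some feasible allocation minimizes total cost and satisfies $c_i(X_i)\leq c_i(X_j)+1$ for all $i$ and $j$.
\item If $\abs{E}=nr$ and each agent $i$ has an additive valuation that assigns every good one of two values $0\leq \ell_i<h_i$, then some feasible allocation is EF1 and is not Pareto dominated by any feasible allocation.
\end{enumerate}
\end{corollary}

Because the master list is arbitrary, our results can also serve as building blocks in the category-by-category procedure of \citet{bb18}. Their theorem for partition matroids is the special case of the next corollary in which every summand is uniform.

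\begin{corollary}\label{cor:sum}
Let valuations be additive and nonnegative, and let $M=M_1\oplus\cdots\oplus M_q$. Suppose that, for each $h$, either $M_h$ is uniform, or each agent has at most one positive value for the goods of $M_h$ and the corresponding problem with approval sets satisfies the hypothesis of Theorem~\ref{thm:bo} or of Theorem~\ref{thm:laminar}. Then a feasible EF1 allocation exists.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}
We showed that, with binary valuations and a base-orderable constraint, completeness, efficiency, and EF1 are compatible for any number of agents. The argument separates the problem into two parts. M-convexity supplies budgets that bound the envy between every pair of agents, and a property of just two bundles allows those budgets to be leveled one unit at a time.

This separation also identifies what is missing for further progress. Under an arbitrary matroid with overlapping approval sets, utility may move only in larger steps, and such a step can overshoot. With general additive valuations, a swap that helps one agent a little can hurt another a great deal. Whether complete EF1 allocations always exist in either setting is still unknown. We have also taken approval sets as given. It would be useful to know which of our guarantees survive when agents report them strategically.

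\begin{thebibliography}{99}

\bibitem[Akrami et~al.(2026)]{alrv26}
Akrami, H., S.~Liu, R.~Raj, and L.~A. V\'egh (2026): ``Matroids are equitable,'' \emph{Proceedings of SODA}.

\bibitem[Barman et~al.(2022)]{bkns22}
Barman, S., A.~Krishna, Y.~Narahari, and S.~Sadhukhan (2022): ``Achieving envy-freeness with limited subsidies under dichotomous valuations,'' \emph{Proceedings of IJCAI}.

\bibitem[Barman et~al.(2018)]{bkv18}
Barman, S., S.~K. Krishnamurthy, and R.~Vaish (2018): ``Finding fair and efficient allocations,'' \emph{Proceedings of EC}.

\bibitem[Benabbou et~al.(2021)]{bciz21}
Benabbou, N., M.~Chakraborty, A.~Igarashi, and Y.~Zick (2021): ``Finding fair and efficient allocations for matroid rank valuations,'' \emph{ACM Transactions on Economics and Computation}, 9(4).

\bibitem[B\'erczi et~al.(2026)]{blrt26}
B\'erczi, K., S.~Liu, V.~Reis, and J.~Tarnawski (2026): ``Weighted equitability and matroid-constrained discrepancy,'' arXiv:2608.13983.

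\bibitem[Biswas and Barman(2018)]{bb18}
Biswas, A., and S.~Barman (2018): ``Fair division under cardinality constraints,'' \emph{Proceedings of IJCAI}.

\bibitem[Biswas and Barman(2019)]{bb19}
Biswas, A., and S.~Barman (2019): ``Matroid constrained fair allocation problem,'' \emph{Proceedings of AAAI}.

\bibitem[Brualdi(1969)]{brualdi69}
Brualdi, R.~A. (1969): ``Comments on bases in dependence structures,'' \emph{Bulletin of the Australian Mathematical Society}, 1, 161--167.

\bibitem[Brustle et~al.(2020)]{bdnsv20}
Brustle, J., J.~Dippel, V.~V. Narayan, M.~Suzuki, and A.~Vetta (2020): ``One dollar each eliminates envy,'' \emph{Proceedings of EC}.

\bibitem[Bu et~al.(2023)]{bllst23}
Bu, X., Z.~Li, S.~Liu, J.~Song, and B.~Tao (2023): ``Fair division with prioritized agents,'' \emph{Proceedings of AAAI}.

\bibitem[Budish(2011)]{budish11}
Budish, E. (2011): ``The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes,'' \emph{Journal of Political Economy}, 119, 1061--1103.

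\bibitem[Cookson et~al.(2025)]{ces25}
Cookson, B., S.~Ebadian, and N.~Shah (2025): ``Constrained fair and efficient allocations,'' \emph{Proceedings of AAAI}.

\bibitem[Cookson and Shah(2026)]{cs26}
Cookson, B., and N.~Shah (2026): ``Constrained fair allocations via partition matroid reductions,'' arXiv:2608.31121.

\bibitem[Cookson et~al.(2026)]{csv26}
Cookson, B., N.~Shah, and P.~Verma (2026): ``Fair and efficient balanced allocations for additive valuations,'' arXiv:2608.06325.

\bibitem[Dror et~al.(2023)]{dfs23}
Dror, A., M.~Feldman, and E.~Segal-Halevi (2023): ``On fair division under heterogeneous matroid constraints,'' \emph{Journal of Artificial Intelligence Research}, 76, 567--611.

\bibitem[Frank(1981)]{frank81}
Frank, A. (1981): ``A weighted matroid intersection algorithm,'' \emph{Journal of Algorithms}, 2, 328--336.

\bibitem[Hafalir et~al.(2018)]{hky18}
Hafalir, I.~E., F.~Kojima, and M.~B. Yenmez (2018): ``Interdistrict school choice: A theory of student assignment,'' arXiv:1812.11297.

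\bibitem[Halpern and Shah(2019)]{hs19}
Halpern, D., and N.~Shah (2019): ``Fair division with subsidy,'' \emph{Proceedings of SAGT}.

\bibitem[Kawase and Mahara(2026)]{km26}
Kawase, Y., and R.~Mahara (2026): ``Fair and efficient balanced allocation for indivisible goods,'' \emph{Proceedings of AAAI}.

\bibitem[Lipton et~al.(2004)]{lmms04}
Lipton, R.~J., E.~Markakis, E.~Mossel, and A.~Saberi (2004): ``On approximately fair allocations of indivisible goods,'' \emph{Proceedings of EC}.

\bibitem[Murota(2003)]{murota03}
Murota, K. (2003): \emph{Discrete Convex Analysis}, SIAM.

\bibitem[Schrijver(2003)]{schrijver03}
Schrijver, A. (2003): \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer.

\bibitem[Shapley and Scarf(1974)]{ss74}
Shapley, L., and H.~Scarf (1974): ``On cores and indivisibility,'' \emph{Journal of Mathematical Economics}, 1, 23--37.

\bibitem[Suzuki et~al.(2018)]{sty18}
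Suzuki, T., A.~Tamura, and M.~Yokoo (2018): ``Efficient allocation mechanism with endowments and distributional constraints,'' \emph{Proceedings of AAMAS}.

\bibitem[Viswanathan and Zick(2023)]{vz23}
Viswanathan, V., and Y.~Zick (2023): ``Yankee swap: A fast and simple fair allocation mechanism for matroid rank valuations,'' \emph{Proceedings of AAMAS}.

\end{thebibliography}

\appendix

\section{Omitted Proofs}

We rely on two classical results.

\medskip
\noindent\textbf{Weight splitting} \citep{frank81}. Consider two matroids on one ground set that have a common base, and integer weights $w$. A common base of maximum weight can be found in polynomial time. For any such base, there are integer weights $w^0$ and $w^1$ with $w=w^0+w^1$ such that it maximizes $w^0$ among the bases of the first matroid and $w^1$ among the bases of the second.

\medskip
\noindent\textbf{Symmetric exchange} \citep{brualdi69}. If $A$ and $B$ are bases and $a\in A\setminus B$, then there is $b\in B\setminus A$ such that $A-a+b$ and $B-b+a$ are bases.
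\medskip

\begin{proof}[Proof of Lemma~\ref{lem:prices}]
Give the pair $(i,g)$ the weight $w(i,g)=v_i(\{g\})$. Efficient allocations are the points of maximum weight in $\Xi^0\cap\Xi^1$. Fix an efficient allocation $X^*$ and split $w=w^0+w^1$ so that $X^*$ maximizes $w^0$ over $\Xi^0$ and $w^1$ over $\Xi^1$.

Let $p(g)=\max_{i}w^1(i,g)$. Optimality in $\Xi^1$ gives $p(g)=w^1(i,g)$ for $g\in X_i^*$. Optimality in $\Xi^0$ means that $X_i^*$ maximizes $w^0(i,\cdot)$ among the bases of $M$. Hence, for every agent $i$ and base $Y$,
\begin{equation}\label{eq:demand}
v_i(Y)-p(Y)\leq\sum_{g\in Y}w^0(i,g)\leq\sum_{g\in X_i^*}w^0(i,g)=v_i(X_i^*)-p(X_i^*)\equiv\sigma_i .
\end{equation}

Now let $X$ be any efficient allocation. Both $X$ and $X^*$ partition $E$ and they have the same total utility, so
\[
\sum_i\bigl(v_i(X_i)-p(X_i)\bigr)=\sum_i v_i(X_i^*)-p(E)=\sum_i\sigma_i .
\]
By \eqref{eq:demand}, each term on the left is at most the corresponding $\sigma_i$. Therefore, $v_i(X_i)-p(X_i)=\sigma_i$ for every $i$. Applying \eqref{eq:demand} with $Y=X_j$ yields $v_i(X_j)-p(X_j)\leq v_i(X_i)-p(X_i)$, which is the stated inequality.
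\end{proof}
\medskip

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $p$ and $(\sigma_i)_{i\in N}$ from Lemma~\ref{lem:prices}. Summing the inequality of that lemma along a chain shows that, at an efficient allocation $X$,
\begin{equation}\label{eq:chain}
\text{the weight of }(i_0,\ldots,i_m)\text{ is at most }p(X_{i_m})-p(X_{i_0}).
\end{equation}
In particular, a chain that ends where it starts has weight at most zero.

\smallskip
\noindent\textbf{The algorithm is well defined.} Suppose that $X$ is efficient at the start of a step, and let $(i_0,\ldots,i_m)$ be the selected chain. We claim that its agents are distinct and that
\begin{equation}\label{eq:signs}
e_{i_0i_1}(X)\geq 1\qquad\text{and}\qquad e_{i_li_{l+1}}(X)\geq 0\quad\text{for }l=1,\ldots,m-1 .
\end{equation}
This is clear for a chain of the first kind. Consider a shortest chain of weight at least two. If an agent appeared twice, then deleting the part between the two appearances would give a shorter chain with weakly larger weight. Thus, the agents are distinct. If $m=1$, then \eqref{eq:signs} is immediate. Otherwise, for each $l$ with $0<l<m$, both $(i_0,\ldots,i_l)$ and $(i_l,\ldots,i_m)$ are shorter, so each has weight at most one. Their weights add up to at least two, so both equal one. It follows that the first and last links have weight one and all other links have weight zero. This proves the claim.

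By \eqref{eq:signs} and the transfer property, the transfer from $i_1$ to $i_0$ exists. It raises the utility of $i_0$ by one and lowers that of $i_1$ by at most one. Since $X$ is efficient, the loss is exactly one, and the new allocation is efficient. Suppose that the transfer from $i_l$ to $i_{l-1}$ has just been made, where $l<m$. The utility of $i_l$ is then one less than at the start of the step, while the bundle of $i_{l+1}$ is untouched. By \eqref{eq:signs}, $i_l$ now envies $i_{l+1}$, so the next transfer exists. It restores the utility of $i_l$, lowers that of $i_{l+1}$ by one, and preserves efficiency.

Hence, the step ends at an efficient allocation. The utility of $i_0$ has risen by one, that of $i_m$ has fallen by one, and all other utilities are unchanged.

\smallskip
\noindent\textbf{The algorithm terminates.} For an efficient allocation $X$, let
\[
\beta_i=p(X_i)+\frac{i}{n}=v_i(X_i)-\sigma_i+\frac{i}{n}
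\qquad\text{and}\qquad
\Phi(X)=\sum_{i<j}\abs{\beta_i-\beta_j}.
\]
Consider a step, and let $d=\beta_{i_m}-\beta_{i_0}$ at its start. For a chain of the first kind, \eqref{eq:chain} and $i_0<i_m$ give $d\geq 1+1/n$. For a chain of the second kind, \eqref{eq:chain} gives $d\geq 2-(n-1)/n=1+1/n$.

The step raises $\beta_{i_0}$ by one and lowers $\beta_{i_m}$ by one. The term of $\Phi$ for the pair $\{i_0,i_m\}$ falls by
\[
d-\abs{d-2}=\min\{2,\,2d-2\}\geq 2/n .
\]
Since $d\geq 1$, the two new values lie between the two old ones and have the same sum. By convexity, $\abs{\beta_j-\beta_{i_0}}+\abs{\beta_j-\beta_{i_m}}$ does not increase for any other agent $j$. Thus, $\Phi$ falls by at least $2/n$ in every step.

Utilities lie in $[0,r]$, so each term of $\Phi$ varies by at most $2r$ across efficient allocations. Hence, $\Phi$ varies by at most $n(n-1)r$, and at most $n^3r/2$ chains are executed.

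\smallskip
\noindent\textbf{The outcome is desirable.} The final allocation $X$ is efficient. By the stopping rule, it respects the master list and every chain has weight at most one. Let $s_i$ be the largest weight of a chain that starts at $i$, including the chain $(i)$ of weight zero. Then $s_i\in\{0,1\}$. Placing $i$ in front of a heaviest chain that starts at $j$ shows that $s_i\geq e_{ij}(X)+s_j$. Equivalently, $v_i(X_i)+s_i\geq v_i(X_j)+s_j$.
\end{proof}
\medskip

\begin{proof}[Proof of Lemma~\ref{lem:swap}]
Recall that the bases of $M^+$ are the sets of $r$ goods whose intersection with $E$ belongs to $\I$.

\smallskip
\noindent\textbf{Case 1: $M$ is base-orderable.} Extend $A\cap E$ and $B\cap E$ to bases $\hat A$ and $\hat B$ of $M$. Choose bijections $\alpha:A\to\hat A$ and $\gamma:B\to\hat B$ that are the identity on $A\cap E$ and $B\cap E$, respectively. Let $\pi:\hat A\to\hat B$ be the bijection given by base-orderability, and define the bijection $\rho=\gamma^{-1}\circ\pi\circ\alpha$ from $A$ to $B$.

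Let $a\in A$ and $b=\rho(a)$. Since $A$ and $B$ are disjoint, $A-a+b$ and $B-b+a$ each have $r$ goods. Moreover,
\[
(A-a+b)\cap E\subseteq\hat A-\alpha(a)+\gamma(b)
\qquad\text{and}\qquad
(B-b+a)\cap E\subseteq\hat B-\gamma(b)+\alpha(a).
\]
The sets on the right are bases of $M$ because $\gamma(b)=\pi(\alpha(a))$. Thus, $A-a+b$ and $B-b+a$ are bases of $M^+$. Since $\abs{B\cap S}>\abs{A\cap S}$, some $a\in A\setminus S$ has $\rho(a)\in S$.

\smallskip
\noindent\textbf{Case 2: $M$ is paving and $r\geq 4$.} Then $M^+$ is also paving. Let $x=\abs{A\setminus S}$ and $y=\abs{B\cap S}$. By assumption, $x+y\geq r+1$. If $x=r$, then $A\setminus S=A$, and symmetric exchange applied to any good in $B\cap S$ gives the result. If $y=r$, apply symmetric exchange to any good in $A\setminus S$.

Otherwise, $x,y\geq 2$ and $x+y\geq 5$, so $xy>x+y$. Every circuit has at least $r$ goods. Hence, for each $b\in B$, the circuit $C(b,A)$ omits at most one good of $A$, and there is at most one $a\in A$ for which $A-a+b$ is not a base. Likewise, for each $a\in A$, there is at most one $b\in B$ for which $B-b+a$ is not a base. Therefore, at most $x+y$ of the $xy$ pairs in $(A\setminus S)\times(B\cap S)$ fail, and some pair succeeds.
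\end{proof}
\medskip

\begin{proof}[Proof of Theorem~\ref{thm:bo}]
Consider the padded problem. Let $i\neq j$, and let $A$ and $B$ be disjoint bases with $v_i(B)>v_i(A)$. Apply Lemma~\ref{lem:swap} with $S=S_i$, and put $A'=A-a+b$ and $B'=B-b+a$. Then $v_i(A')=v_i(A)+1$. Also, $v_j(B')\geq v_j(B)-1$ because only one good leaves $B$. Thus, the transfer property holds, and Theorem~\ref{thm:general} gives a desirable allocation. Deleting the null goods keeps it desirable.

As for running time, Step~0 is a weighted matroid intersection problem. A shortest chain of weight at least two has distinct agents, so it can be found by computing the heaviest chains with $1,\ldots,n-1$ links by dynamic programming. Each chain requires at most $n-1$ transfers, and each transfer is found by testing at most $r^2$ swaps. The number of chains is polynomial by Theorem~\ref{thm:general}.
\end{proof}
\medskip

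\begin{proof}[Proof of Lemma~\ref{lem:ttc}]
Let $D$ be the directed graph on $A\cup B$ with an arc from $x$ to $y$ whenever $y$ is permissible to $x$. Every good lies in the span of its out-neighbors, which all belong to the other bundle. Let $D[U]$ denote the subgraph induced by $U$.

\smallskip
\noindent\textbf{Some $t\in A\setminus S$ lies on a cycle of $D[S\cup\{t\}]$.} Since $\abs{B\cap S}>\abs{A\cap S}$, some strongly connected component $K$ of $D[S]$ satisfies
\begin{equation}\label{eq:K}
\abs{B\cap K}>\abs{A\cap K}.
\end{equation}
Let $L$ be the set of goods in $S$ from which $K$ cannot be reached in $D[S]$. No arc of $D[S]$ leaves $L$, and every arc of $D[S]$ that leaves $K$ enters $L$. Let $T$ be the set of goods in $A\setminus S$ that receive an arc from $K$. If some $t\in T$ has an out-neighbor in $S\setminus L$, then $t$ lies on a cycle of $D[S\cup\{t\}]$.

Suppose, for contradiction, that there is no such $t$. Put $B_0=(B\cap L)\cup(B\setminus S)$. All out-neighbors of goods in $T\cup(A\cap L)$ lie in $B_0$, so $T\cup(A\cap L)\subseteq\spn(B_0)$. All out-neighbors of goods in $B\cap K$ lie in $(A\cap K)\cup(A\cap L)\cup T$. Hence,
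\[
B_0\cup(B\cap K)\subseteq\spn\bigl(B_0\cup(A\cap K)\bigr).
\]
The set on the left is independent and has $\abs{B_0}+\abs{B\cap K}$ goods. The set on the right has rank at most $\abs{B_0}+\abs{A\cap K}$. This contradicts \eqref{eq:K}.

\smallskip
\noindent\textbf{Some top trading cycle contains $t$.} Let $U=S\cup\{t\}$. Choose a master list that ranks the goods of $U$ by their distance to $t$ in $D[U]$, with $t$ first and with the goods that cannot reach $t$ last. Since $t$ lies on a cycle, it points to a good at finite distance. Every other good at finite distance points to a good that is strictly closer to $t$. Following the pointers from $t$ therefore leads back to $t$. Let $Q$ be the set of goods on this cycle.

\smallskip
\noindent\textbf{Executing the cycle yields bases.} The cycle alternates between $A$ and $B$. List $Q\cap A$ as $a_1,\ldots,a_k$ from the highest rank to the lowest, and let $b_l\in Q\cap B$ be the good that points to $a_l$. Because $b_l$ points to the highest-ranked good in $U$ that is permissible to it, $C(b_l,A)$ contains $a_l$ and none of $a_1,\ldots,a_{l-1}$. Thus,
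\[
a_l\in\spn\bigl((A\setminus\{a_1,\ldots,a_l\})\cup\{b_l\}\bigr)\subseteq\spn\bigl((A\triangle Q)\cup\{a_{l+1},\ldots,a_k\}\bigr).
\]
By downward induction on $l$, the set $A\triangle Q$ spans every $a_l$, and so it spans $A$. Since it has $\abs{A}$ goods, it is a base. The argument for $B\triangle Q$ is symmetric. The graph $D$, the good $t$, and the cycle can all be computed in polynomial time.
\end{proof}
\medskip

\begin{proof}[Proof of Theorem~\ref{thm:laminar}]
Padding does not change the approval sets. Let $i\neq j$, and let $A$ and $B$ be disjoint bases of $M^+$ with $v_i(B)>v_i(A)$. Write $S=S_i\cap(A\cup B)$ and $\bar S=(A\cup B)\setminus S$. In both cases below, we set $A'=A\triangle Q$ and $B'=B\triangle Q$. Since these are bases, $\abs{Q\cap A}=\abs{Q\cap B}$.

\smallskip
\noindent\textbf{Case 1: $S_i\subseteq S_j$ or $S_i\cap S_j=\emptyset$.} Agent $j$ assigns the same value $c\in\{0,1\}$ to all goods in $S$. Take $t\in A\setminus S$ and $Q$ from Lemma~\ref{lem:ttc}. The set $B'$ has one good of $S$ fewer than $B$, and its goods outside $S$ are those of $B$ together with $t$. Hence, $v_i(A')=v_i(A)+1$ and $v_j(B')=v_j(B)-c+v_j(\{t\})\geq v_j(B)-1$.

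\smallskip
\noindent\textbf{Case 2: $S_j\subseteq S_i$.} Agent $j$ approves no good in $\bar S$. Since $\abs{A}=\abs{B}$, we have $\abs{A\cap\bar S}>\abs{B\cap\bar S}$. Apply Lemma~\ref{lem:ttc} to $\bar S$ with the roles of $A$ and $B$ reversed. This gives $t\in B\cap S$ and a set $Q$ with $t\in Q\subseteq\bar S\cup\{t\}$. The only good of $S$ that moves is $t$, and it moves from $B$ to $A'$. Hence, $v_i(A')=v_i(A)+1$ and $v_j(B')=v_j(B)-v_j(\{t\})\geq v_j(B)-1$.

\smallskip
Thus, the padded problem has the transfer property, and each transfer can be found in polynomial time. The rest follows as in the proof of Theorem~\ref{thm:bo}.
\end{proof}
\medskip

\begin{proof}[Proof of Corollary~\ref{cor:two}]
By Lemma~\ref{lem:swap}, the tight problem with matroid $M^+$ has the transfer property for arbitrary approval sets in $E\cup Z$.

For (i), give the null goods zero cost, and let each agent approve exactly the elements that cost her nothing. Then $v_i(Y)=r-c_i(Y)$ for every base $Y$ of $M^+$. A desirable allocation from Theorem~\ref{thm:general} minimizes total cost and satisfies $c_i(X_i)-c_i(X_j)=e_{ij}(X)\leq 1$. Deleting the null goods changes no cost.

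For (ii), let agent $i$ approve the goods that she values at $h_i$. Her value for a base $Y$ is $r\ell_i+(h_i-\ell_i)v_i(Y)$, which is strictly increasing in $v_i(Y)$. Let $X$ be desirable for these approval sets. A Pareto improvement would raise $\sum_i v_i(X_i)$, so there is none. If $i$ envies $j$, then her envy is $h_i-\ell_i\leq h_i$, and $X_j$ contains a good that she values at $h_i$. Hence, $X$ is EF1.
\end{proof}
\medskip

\begin{proof}[Proof of Corollary~\ref{cor:sum}]
Each summand has a feasible allocation because $M$ does. We first note that, for any ordering of the agents, each summand has a feasible allocation that is EF1 and in which no agent envies a later one. For a uniform summand, let the agents take turns picking a favorite remaining good in the given order. Bundle sizes then differ by at most one, so the outcome is feasible. An agent weakly prefers her $k$th pick to the $k$th pick of any later agent and to the $(k+1)$st pick of any earlier agent, which gives both properties. For the other summands, use the ordering as the master list in Theorem~\ref{thm:bo} or~\ref{thm:laminar}. Multiplying an agent's valuation by a positive constant affects neither property.

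We now allocate the summands one at a time, keeping the allocation EF1. Before each summand, as long as there is a cycle of agents in which each envies the next, give each of them the bundle of the next. This keeps the bundles independent, preserves EF1, and raises total utility, so it ends with an acyclic envy relation. Order the agents so that each comes before everyone she envies, and allocate the next summand as above. An agent's envy toward a later agent does not grow. Toward an earlier agent she had no envy before, and the envy that is added disappears when one good is removed. Thus, the allocation remains EF1.
\end{proof}

\end{document}
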